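\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[2]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert_{#2}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[WKB analysis for the Hartree equation]{A short proof of the WKB
expansion for the Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

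\begin{abstract}
We give a short proof of the theorems of Carles and Masaki on
supercritical WKB analysis for the Hartree equation in dimension at
least three. We truncate the eikonal equation at frequency
$1/\eps$. It becomes an ordinary differential equation in a Sobolev
space, while the wave function is still represented exactly. No
quasilinear Cauchy theory is needed, and the data may have one
derivative less than in the original statements.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $n\ge3$, $\gamma>0$ and $\lambda\in\R$. We study, as $\eps\to0$,
the solution of
\begin{equation}\label{eq:hartree}
 i\eps\partial_tu^\eps+\frac{\eps^2}{2}\Delta u^\eps
 =\lambda\big(|x|^{-\gamma}\ast|u^\eps|^2\big)u^\eps,\qquad x\in\R^n,
\end{equation}
with oscillating data
\begin{equation}\label{eq:data}
 u^\eps(0,x)=a_0^\eps(x)e^{i\phi_0(x)/\eps}.
\end{equation}
For local nonlinearities, the WKB description of $u^\eps$ goes back to
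P.~G\'erard \cite{Gerard} and E.~Grenier \cite{Grenier}. Grenier writes
$u^\eps=a^\eps e^{i\phi^\eps/\eps}$ with a complex amplitude, and obtains
$(a^\eps,\nabla\phi^\eps)$ from a quasilinear system. This method was
adapted to the Schr\"odinger--Poisson system by Alazard and Carles
\cite{AC}, and to \eqref{eq:hartree} by Carles and Masaki \cite{CM}.
Both papers use the fact that the potential is two derivatives smoother
than the density, and so do we.

In \cite{CM}, the quasilinear system is regularized, and a solution is
extracted by compactness. Its continuity in time and its uniqueness are
proved separately, and the construction is repeated at each order of the
expansion. The shorter account for Poisson-type kernels in
\cite{Carles13} refers for the construction to the theory of symmetric
hyperbolic systems.
\smallbreak

We show that this construction can be avoided. The eikonal equation only
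has to hold up to $O(\eps)$, and this leaves room to replace it by an
ordinary differential equation. The existence theorem then follows from
one Picard iteration and one energy estimate, with no approximate
solutions. The terms of the expansion are obtained as limits of difference
quotients, so no further Cauchy problem is solved. The energy estimate
rests on Young's inequality in Fourier variables, which replaces the
commutator estimates of Kato--Ponce type \cite{KP} used in \cite{CM}.

The freedom in the choice of the phase has been used before. Ginibre and
Velo \cite{GV} share the potential between the phase and the amplitude by
a frequency cutoff, in long range scattering. Besse, Carles and M\'ehats
\cite{BCM} add a viscous term to the eikonal equation and compensate for
it in the amplitude equation. For the linear Schr\"odinger equation,
Chartier, Le~Treust and M\'ehats \cite{CLM} solve this viscous equation by
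the Cole--Hopf transform, and then recover the amplitude from the wave
function. These two works are the closest to our argument. Viscosity,
however, adds terms such as $\Delta\phi_0$ to the correctors of the phase,
and these need not have the integrability stated below. Our truncation
does not affect the correctors. Finally, to obtain convergence in the top
Sobolev norm we use a slowly growing Fourier weight. This device is due to
Koch and Tzvetkov \cite{KT}, and is a form of Tao's frequency envelopes;
see \cite{IT}.

\begin{assumption}\label{as:1}
We have $n\ge3$, $\max(n/2-2,0)<\gamma\le n-2$ and $s>n/2$.\\
$\bullet$ The family $(a_0^\eps)_{0<\eps\le1}$ is bounded in
$H^s=H^s(\R^n)$.\\
$\bullet$ The phase $\phi_0$ is real-valued, $\phi_0$ and $\nabla\phi_0$
tend to zero at infinity, $\nabla^2\phi_0\in H^s$, and
$\nabla\phi_0\in L^{q_0}$ for some $q_0\in\,]n/(\gamma+1),n[$.
\end{assumption}

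Set $q_0^*=nq_0/(n-q_0)$, and note that $q_0^*>n/\gamma$. The Zhidkov space
$X^\sigma$ is defined by the norm
$\norm{f}_{L^\infty}+\norm{\nabla f}_{H^{\sigma-1}}$. We abbreviate
$C([0,T];E)$ to $C_TE$.

\begin{theorem}\label{thm:1}
Under Assumption~\ref{as:1}, there is $T>0$, independent of $\eps$ and
$s$, such that \eqref{eq:hartree}--\eqref{eq:data} has a unique solution
$u^\eps\in C_TH^s$. We have $u^\eps=a^\eps e^{i\phi^\eps/\eps}$, with
$\phi^\eps$ real-valued and
\[
 a^\eps\in C_TH^s,\qquad
 \phi^\eps\in C_T\big(L^\infty\cap L^{q_0^*}\big),\qquad
 \nabla\phi^\eps\in C_T\big(X^{s+1}\cap L^{q_0}\big),
\]
the norms being bounded uniformly in $\eps\in\,]0,1]$. If also
$\phi_0\in L^{p_0}$ with $p_0>n/\gamma$, then $\phi^\eps\in C_TL^{p_0}$.
\end{theorem}

Independence of $s$ means the following: for any fixed $s_0\in\,]n/2,s]$,
the time $T$ can be chosen in terms of $n,\gamma,\lambda,s_0$ and a bound for
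$(a_0^\eps,\Delta\phi_0)$ in $H^{s_0}$.

\begin{assumption}\label{as:2}
Assumption~\ref{as:1} holds with $s>n/2+2N$ for an integer $N\ge1$, and
\[
 a_0^\eps=\sum_{j=0}^N\eps^ja_j+\eps^Nr_N^\eps,\qquad a_j\in H^s,\qquad
 \norm{r_N^\eps}_{H^s}\to0\quad\text{as }\eps\to0.
\]
\end{assumption}

\begin{theorem}\label{thm:2}
Under Assumption~\ref{as:2}, there are profiles
\[
 b_j\in C_TH^{s-2j},\quad
 \varphi_j\in C_T\big(L^\infty\cap L^{q_0^*}\big),\quad
 \nabla\varphi_j\in C_T\big(X^{s-2j+1}\cap L^{q_0}\big),
\]
for $0\le j\le N$, such that the pair of Theorem~\ref{thm:1} satisfies
\begin{align*}
 a^\eps&=\textstyle\sum_{j=0}^N\eps^jb_j+o(\eps^N)
   &&\text{in }C_TH^{s-2N},\\
 \phi^\eps&=\textstyle\sum_{j=0}^N\eps^j\varphi_j+o(\eps^N)
   &&\text{in }C_T\big(L^\infty\cap L^{q_0^*}\big),\\
 \nabla\phi^\eps&=\textstyle\sum_{j=0}^N\eps^j\nabla\varphi_j+o(\eps^N)
   &&\text{in }C_T\big(X^{s-2N+1}\cap L^{q_0}\big).
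\end{align*}
For $j\ge1$, we have $\varphi_j\in C_TL^p$ and $\nabla\varphi_j\in C_TL^q$
whenever $p>n/\gamma$ and $q>n/(\gamma+1)$.
\end{theorem}

\begin{corollary}\label{cor}
Under Assumption~\ref{as:2},
\[
 u^\eps e^{-i\varphi_0/\eps}=\sum_{j=0}^{N-1}\eps^j\beta_j+o(\eps^{N-1})
 \quad\text{in }C_TH^{s-2N+2}.
\]
Here $\beta_j\in C_TH^{s-2j}$ is $e^{i\varphi_1}$ times a polynomial in
$(b_k,\varphi_{k+1})_{k\le j}$. The first terms are
$\beta_0=b_0e^{i\varphi_1}$ and $\beta_1=(b_1+i\varphi_2b_0)e^{i\varphi_1}$.
\end{corollary}

\begin{remark}
These are Theorems~1.4 and~1.7 and Corollary~1.8 of \cite{CM}, where
$s>n/2+1$ and $s>n/2+2N+1$ are required. The threshold $n/2$ was known for
the limiting Euler--Poisson system; see \cite{Carles13}. In \cite{CM}, the
sum for $\phi^\eps$ stops at $N-1$, which we read as a misprint. Our pair
$(a^\eps,\phi^\eps)$ differs from the one constructed there, but the profiles
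solve the same equations. Remark~\ref{rem:grenier} shows how to recover that
pair too.
\end{remark}

Section~\ref{sec:strategy} introduces the truncated equation, and
\S\ref{sec:prelim} contains three elementary lemmas. We prove
Theorem~\ref{thm:1} in \S\ref{sec:existence}, and Theorem~\ref{thm:2} and
its corollary in \S\ref{sec:expansion}.

\section{General strategy}\label{sec:strategy}

Write $Kf=\lambda|x|^{-\gamma}\ast f$, and drop the superscript $\eps$. For
any real phase $\phi$, the function $u=ae^{i\phi/\eps}$ solves
\eqref{eq:hartree} if and only if
\begin{equation}\label{eq:gauge}
\begin{gathered}
 \partial_ta+\nabla\phi\cdot\nabla a+\frac12a\Delta\phi
   =i\frac\eps2\Delta a-iQa,\\
 Q=\frac1\eps\Big(\partial_t\phi+\frac12|\nabla\phi|^2+K|u|^2\Big).
\end{gathered}
\end{equation}
Grenier's choice is $Q=0$. To estimate $a$ in $H^s$, it is enough that $Q$ be
bounded in $H^s$. We therefore impose
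\begin{equation}\label{eq:eik}
 \partial_t\phi+\frac12|J\nabla\phi|^2+K|u|^2=0,\qquad
 J=\chi(\eps D),\quad\chi(\xi)=\min(1,1/|\xi|).
\end{equation}
The symbol $\xi\chi(\eps\xi)$ of $-i\nabla J$ is the nearest-point projection
onto the ball of radius $1/\eps$. It is bounded, so \eqref{eq:eik} loses no
derivative. It is $1$-Lipschitz, so the energy estimate will be uniform in
$\eps$.

We take $\theta=\Delta\phi$ as the unknown, since it has the same regularity
as $a$. Let $v[\theta]=\nabla\Delta^{-1}\theta$ be defined by the multiplier
$-i\xi/|\xi|^2$, and set
\[
 \Gamma(\theta,\theta')=v[\theta]\cdot\nabla\theta'
   +\nabla v[\theta]:\nabla v[\theta'],
 \qquad\text{so that}\quad \Gamma(\theta,\theta)=\tfrac12\Delta|v[\theta]|^2.
\]
The system that we solve is
\begin{equation}\label{eq:semi}
\left\{
\begin{aligned}
 &i\eps\partial_tu+\frac{\eps^2}2\Delta u=(K|u|^2)u,
   &&u(0)=a_0^\eps e^{i\phi_0/\eps},\\
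 &\partial_t\theta+\Gamma(J\theta,J\theta)+\Delta K|u|^2=0,
   &&\theta(0)=\Delta\phi_0.
\end{aligned}\right.
\end{equation}
It is semilinear for fixed $\eps$. We then \emph{define}
$a=ue^{-i\phi/\eps}$, and use \eqref{eq:gauge} only to estimate it.

From now on, $U=(a,\theta)$ and $U'=(a',\theta')$ denote pairs with a complex
first component and a real second component. We set
$SU=(\frac i2\Delta a,0)$, and use the $\R$-bilinear maps
\begin{align*}
 P(U,U')&=\tfrac12v[\theta]\cdot v[\theta']+K\Re(a\overline{a'}),\\
 B(U,U')&=\Big(v[\theta]\cdot\nabla a'+\tfrac12\theta a',\
    \Gamma(\theta,\theta')+\Delta K\Re(a\overline{a'})\Big).
\end{align*}
Thus $B(U,U')$ is the transport term $v[\theta]\cdot\nabla U'$ plus terms of
order zero.

\section{Preliminary estimates}\label{sec:prelim}

Let $\jb\xi=(1+|\xi|^2)^{1/2}$. A \emph{weight of order $\mu\ge0$} is a
function $w(\xi)=\omega(\jb\xi)>0$ such that $\omega(r)$ is nondecreasing and
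$r^{-\mu}\omega(r)$ is nonincreasing. Examples are $\jb\xi^\sigma$ for
$0\le\sigma\le\mu$. If $w$ is a weight of order $\mu$, so is $\min(w,R)$ for
every $R>0$. Put
\begin{gather*}
 \norm f_w=\norm{w\hat f}_{L^2},\qquad
 \norm f_A=\norm{\hat f}_{L^1}+\norm{\hat f}_{L^2},\\
 [f,g]_w=\norm f_A\norm g_w+\norm f_w\norm g_A,
\end{gather*}
and let $\jb{\cdot,\cdot}_w$ be the real scalar product associated with
$\norm\cdot_w$. For $\sigma>n/2$ we have $\norm f_A\le C\norm f_{H^\sigma}$.
Since $n\ge3$, the function $1/|\xi|$ is square integrable near the origin.
Hence
\begin{equation}\label{eq:A}
 \norm{\widehat{v[f]}}_{L^1}\le C\norm f_A,\qquad
 \norm{v[f]\,g}_A\le C\norm f_A\norm g_A.
\end{equation}
In particular, $v[f]$ is bounded and tends to zero at infinity if
$\norm f_A<\infty$.

\begin{lemma}\label{lem:tame}
For every weight $w$ of order $\mu$,
\begin{equation}\label{eq:prod}
 \norm{fg}_w+\norm{v[f]\,g}_w+\norm{\Delta K(fg)}_w\le C[f,g]_w.
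\end{equation}
If $w$ is bounded, $\theta$ is real and $f\in H^1$, then
\begin{equation}\label{eq:transport}
 \big|\jb{v[\theta]\cdot\nabla Jf,f}_w\big|\le C[\theta,f]_w\norm f_w,
\end{equation}
and the same holds with $J$ replaced by the identity. These constants
depend only on $n,\gamma,\lambda,\mu$. Finally, for $\sigma>n/2$,
\begin{equation}\label{eq:L2}
\begin{aligned}
 \norm{B(U,U')}_{L^2}&\le C\norm U_{L^2}\norm{U'}_{H^\sigma},\\
 \big|\Re\jb{B(U',U),U}_{L^2}\big|&\le C\norm U_{L^2}^2\norm{U'}_{H^\sigma}
 \qquad(U\in H^1).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=\eta+\zeta$, and distinguish two regions.

(I) If $|\zeta|\le\jb\eta/2$, then
$|\jb\xi/\jb\eta-1|\le|\zeta|/\jb\eta\le1/2$. The ratio $w(\xi)/w(\eta)$ lies
between $1$ and $(\jb\xi/\jb\eta)^\mu$. So $w(\xi)$ and $w(\eta)$ are
comparable, and $|w(\xi)-w(\eta)|\le Cw(\eta)|\zeta|/\jb\eta$.

(II) Otherwise $\jb\xi,\jb\eta\le3|\zeta|$, so that
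$w(\xi),w(\eta)\le3^\mu w(\zeta)$.

In both regions, $w(\xi)\le Cw(\eta)+C\min(1,|\zeta|)w(\zeta)$. Since
$|\widehat{v[f]}(\zeta)|=|\hat f(\zeta)|/|\zeta|$, Young's inequality and
\eqref{eq:A} bound the first two terms of \eqref{eq:prod}. The symbol of
$\Delta K$ is $c|\xi|^{\gamma+2-n}$. It is bounded for $|\xi|\ge1$ because
$\gamma\le n-2$, and square integrable for $|\xi|\le1$ because
$\gamma>n/2-2$. Therefore
\begin{equation}\label{eq:riesz}
 \norm{\Delta K(fg)}_w\le C\norm{fg}_w+Cw(0)\norm f_{L^2}\norm g_{L^2}.
\end{equation}
As $w(0)\norm g_{L^2}\le\norm g_w$, this completes the proof of
\eqref{eq:prod}.

For \eqref{eq:transport}, let $p(\xi)=\xi\chi(\eps\xi)$ or $p(\xi)=\xi$. In
either case $p$ is $1$-Lipschitz and $|p(\xi)|\le|\xi|$. Since $v=v[\theta]$ is
real, exchanging $\xi$ and $\eta$ in the complex conjugate integral gives
\begin{gather*}
 \jb{v\cdot\nabla Jf,f}_w=c\iint i\hat v(\xi-\eta)\cdot k(\xi,\eta)\,
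   \hat f(\eta)\overline{\hat f(\xi)}\,d\xi\,d\eta,\\
 k(\xi,\eta)=w(\xi)^2p(\eta)-w(\eta)^2p(\xi).
\end{gather*}
In region (I), $|k|\le C|\zeta|w(\xi)w(\eta)$. In region (II),
$|k|\le C|\zeta|w(\zeta)(w(\xi)+w(\eta))$. Now use
$|\zeta||\hat v(\zeta)|=|\hat\theta(\zeta)|$ and Young's inequality.

In \eqref{eq:L2}, the terms of order zero of both $B(U,U')$ and $B(U',U)$
are bounded in $L^2$ by $C\norm U_{L^2}\norm{U'}_A$, by H\"older's inequality and
\eqref{eq:riesz} with $w=1$. For the transport terms, Sobolev embedding gives
\[
 \norm{v[\theta]\cdot\nabla U'}_{L^2}
 \le\norm{v[\theta]}_{L^{2n/(n-2)}}\norm{\nabla U'}_{L^n}
 \le C\norm\theta_{L^2}\norm{U'}_{H^\sigma},
\]
while $\Re\jb{v[\theta']\cdot\nabla U,U}_{L^2}=-\frac12\int\theta'|U|^2$.
\end{proof}

The next two lemmas concern the phase. Let $Y^\tau$ be the space of bounded
functions $f$ with $\Delta f\in H^\tau$, normed by
$\norm f_{L^\infty}+\norm{\Delta f}_{H^\tau}$.

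\begin{lemma}\label{lem:Y}
Let $\tau>n/2$. Then $Y^\tau$ embeds in $C^2_b$, and for $f\in Y^\tau$,
\[
 \nabla f=v[\Delta f],\qquad
 \norm{\nabla f}_{X^{\tau+1}}\le C\norm{\Delta f}_{H^\tau}.
\]
For $0\le\sigma\le\tau+2$, multiplication by $f$ is bounded on $H^\sigma$, with
norm at most $C\norm f_{Y^\tau}$.
\end{lemma}

\begin{proof}
Split $f$ with a smooth frequency cutoff. The low frequency part has bounded
derivatives of all orders, and the high frequency part is in $H^{\tau+2}$, with
norms controlled by $\norm f_{Y^\tau}$. Each part is in $C_b^2$ and acts on
$L^2$ and on $H^{\tau+2}$, hence on $H^\sigma$ by interpolation. The field
$\nabla f-v[\Delta f]$ is bounded and harmonic, hence constant. The constant is
zero, because $f$ is bounded and $v[\Delta f]$ tends to zero at infinity. The
bound in $X^{\tau+1}$ follows from \eqref{eq:A}.
\end{proof}

In particular, $e^{if}$ acts on $H^\sigma$ as the exponential of a bounded
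operator. Its norm is at most $\exp(C\norm f_{Y^\tau})$, and it depends
analytically on $f\in Y^\tau$.

\begin{lemma}\label{lem:P}
If $\sigma>n/2$, $n/\gamma<p\le\infty$ and $n/(\gamma+1)<q\le\infty$, then
\[
 \norm{P(U,U')}_{L^p}+\norm{\nabla P(U,U')}_{L^q}
 \le C\norm U_{H^\sigma}\norm{U'}_{H^\sigma}.
\]
\end{lemma}

\begin{proof}
We have $v[\theta]\in L^{2n/(n-2)}\cap L^\infty$ and
$\nabla v[\theta]\in L^2\cap L^\infty$, and likewise for $\theta'$. So
$v[\theta]\cdot v[\theta']$ lies in $L^{n/(n-2)}\cap L^\infty$, and its gradient
in $L^{n/(n-1)}\cap L^\infty$. This suffices since $\gamma\le n-2$. For the
other term, apply Young's inequality with
$a\overline{a'}\in L^1\cap L^\infty$, $|x|^{-\gamma}\in L^1+L^p$ and
$\nabla|x|^{-\gamma}\in L^1+L^q$.
\end{proof}

\section{Existence result: proof of Theorem~\ref{thm:1}}\label{sec:existence}

\subsection{Construction for fixed $\eps$}
Since $\phi_0\in Y^s$, the data in \eqref{eq:semi} belong to $H^s\times H^s$.
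The nonlinear terms come from bounded multilinear maps on $H^s$. For
$\Gamma(J\theta,J\theta)$ and $\Delta K|u|^2$, this follows from
\eqref{eq:prod}, because $\nabla J$ is bounded on $H^s$. For $(K|u|^2)u$, it
follows from Lemma~\ref{lem:Y}, because \eqref{eq:prod} and Lemma~\ref{lem:P}
control $K|u|^2$ in $Y^s$.

Picard iteration in Duhamel's formula thus gives a unique maximal solution
$(u,\theta)\in C([0,T^*[\,;H^s\times H^s)$, which is unbounded if $T^*<\infty$.
The equation for $u$ is closed, so the same Lipschitz bound gives the
uniqueness asserted in the theorem. Set
\begin{equation}\label{eq:phi}
 \phi(t)=\phi_0-\int_0^t\Big(\frac12|v[J\theta]|^2+K|u|^2\Big)dt',
 \qquad a=ue^{-i\phi/\eps}.
\end{equation}
By Lemma~\ref{lem:P}, the integrand is continuous in time with values in
$L^\infty$. By \eqref{eq:semi}, its Laplacian is $-\partial_t\theta$. Hence
$\Delta\phi=\theta$ and $\phi\in C^1([0,T^*[\,;Y^s)$. Lemma~\ref{lem:Y} shows
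that $\nabla\phi=v[\theta]$, and that $a$ is continuous in $H^s$. Since
$\phi$ is $C^1$ in time with values in $C_b^2$, the amplitude is $C^1$ in
$H^{-1}$, and the computation leading to \eqref{eq:gauge} is valid in that
space. As $|a|=|u|$, the pair $U=(a,\theta)$ satisfies
\begin{equation}\label{eq:U}
\left\{
\begin{aligned}
 &\partial_ta+v[\theta]\cdot\nabla a+\frac12\theta a=i\frac\eps2\Delta a-iQa,\\
 &\partial_t\theta+v[J\theta]\cdot\nabla J\theta+|\nabla v[J\theta]|^2
   +\Delta K|a|^2=0,
\end{aligned}\right.
\end{equation}
with $U(0)=(a_0^\eps,\Delta\phi_0)$ and
\[
 Q=\frac12\,z\cdot v[\theta+J\theta],\qquad z=\frac1\eps\,v[\theta-J\theta].
\]
The factor $1/\eps$ is harmless, because
\begin{equation}\label{eq:z}
 |\hat z(\xi)|=\frac{1-\chi(\eps\xi)}{\eps|\xi|}\,|\hat\theta(\xi)|
 \le\mathbf 1_{|\xi|\ge1/\eps}\,|\hat\theta(\xi)|.
\end{equation}

\subsection{Uniform bound}
Let $w$ be a bounded weight. Since $U$ is continuous in $H^1$ and $C^1$ in
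$H^{-1}$, we may take the product $\jb{\cdot,\cdot}_w$ of \eqref{eq:U} with
$U$. The term $i\Delta a$ contributes nothing. We bound the two transport terms
by \eqref{eq:transport}, and the other quadratic terms by \eqref{eq:prod}. By
\eqref{eq:A}, \eqref{eq:prod} and \eqref{eq:z}, we also have
$\norm{Qa}_w\le C\norm U_A^2\norm U_w$. Altogether,
\[
 \frac d{dt}\norm U_w^2\le C(1+\norm U_A)^2\norm U_w^2,
\]
where $C$ depends neither on $\eps$ nor on $\sup w$. Therefore
\begin{equation}\label{eq:gronwall}
 \norm{U(t)}_w\le\norm{U(0)}_w\exp\Big(C\int_0^t(1+\norm U_A)^2dt'\Big).
\end{equation}
This extends to every weight: apply it to $\min(w,R)$ and let $R\to\infty$.

Fix $s_0\in\,]n/2,s]$, and let $M>0$ bound $\norm{U(0)}_{H^{s_0}}$ for all
$\eps$. Take $w=\jb\xi^{s_0}$ in \eqref{eq:gronwall}, and recall that
$\norm U_A\le C\norm U_{H^{s_0}}$. By continuity, there is $T>0$, depending only
on $n,\gamma,\lambda,s_0,M$, such that $\norm U_{H^{s_0}}\le2M$ on
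$[0,T]\cap[0,T^*[$. On this interval, \eqref{eq:gronwall} now gives
\begin{equation}\label{eq:bound}
 \norm{U(t)}_w\le C_\mu\norm{U(0)}_w
 \quad\text{for every weight $w$ of order $\mu$},
\end{equation}
with $C_\mu$ independent of $\eps$. In particular $U$ is bounded in $H^s$.

\subsection{Completion of the proof}
We may write \eqref{eq:phi} as
\begin{equation}\label{eq:phi2}
 \phi(t)=\phi_0-\int_0^tP(\widetilde U,\widetilde U)\,dt',\qquad
 \widetilde U=(a,J\theta).
\end{equation}
By Lemma~\ref{lem:P} and \eqref{eq:bound}, $\phi$ is bounded in $Y^s$ on
$[0,T]\cap[0,T^*[$. So, for fixed $\eps$, $u=ae^{i\phi/\eps}$ is bounded in
$H^s$ on this interval. Hence $T^*>T$.

Lemma~\ref{lem:Y} bounds $\nabla\phi$ in $C_TX^{s+1}$. For $p>n/\gamma$ and
$q>n/(\gamma+1)$, Lemma~\ref{lem:P} bounds $\phi-\phi_0$ in $C_TL^p$ and its
gradient in $C_TL^q$. All these bounds are uniform in $\eps$. Finally,
$\phi_0\in L^{q_0^*}$: apply Sobolev's inequality to the compactly supported
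functions $(|\phi_0|-\delta)_+$, and let $\delta\to0$. Taking
$p=\infty,q_0^*,p_0$ and $q=q_0$ proves Theorem~\ref{thm:1}.\qed

\section{Asymptotic expansion}\label{sec:expansion}

We restore the superscript $\eps$, and write \eqref{eq:U} as
\begin{equation}\label{eq:UE}
\begin{gathered}
 \partial_tU^\eps+B(U^\eps,U^\eps)=\eps SU^\eps+E^\eps,\\
 E^\eps=\big(-iQa^\eps,\ \Gamma(\theta^\eps-J\theta^\eps,\theta^\eps)
   +\Gamma(J\theta^\eps,\theta^\eps-J\theta^\eps)\big).
\end{gathered}
\end{equation}
It suffices to prove Theorem~\ref{thm:2} along an arbitrary sequence
$\eps\to0$. Indeed, interlacing two sequences shows that the profiles do not
depend on the sequence. We fix one, and all estimates below are uniform on
$[0,T]$.

\subsection{A slightly stronger norm}
The set $\mathcal K$ consisting of $\Delta\phi_0,a_0,\dots,a_N$ and the
$r_N^\eps$ is relatively compact in $H^s$. As $R\to\infty$, the contractions
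$\min(1,\jb D/R)$ tend to zero strongly on $H^s$, hence uniformly on
$\mathcal K$. Choose $R_j\ge2^j$ such that
$\norm{\min(1,\jb D/R_j)f}_{H^s}\le2^{-j}$ on $\mathcal K$, and set
\[
 m(\xi)=1+\sum_{j\ge1}\min(1,\jb\xi/R_j),\qquad
 \tn f\sigma=\norm{m(D)f}_{H^\sigma}.
\]
Then $m$ is a weight of order $1$ which tends to infinity, and $\mathcal K$ is
bounded for $\tn\cdot s$. From \eqref{eq:bound} and \eqref{eq:prod},
\begin{equation}\label{eq:m}
 \tn{U^\eps}s\le C,\qquad
 \tn{B(U,U')}\sigma\le C\tn U\sigma\tn{U'}{\sigma+1}
 \quad(n/2<\sigma\le s-1).
\end{equation}
The Fourier transforms of $\theta^\eps-J\theta^\eps$ and $z$ are supported in
$|\xi|\ge1/\eps$, and are bounded by $|\widehat{\theta^\eps}|$. So both
functions are $O(\eps^{s-\sigma})$ for $\tn\cdot\sigma$, if $\sigma\le s$. By
\eqref{eq:prod},
\[
 \tn{E^\eps}\sigma\le C\eps^{s-1-\sigma}\qquad(n/2<\sigma\le s-1).
\]
Taking $\sigma=s-2k$, and then $n/2<\sigma<s-2N$, we get
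\begin{equation}\label{eq:E}
 \tn{E^\eps}{s-2k}\le C\eps^k\quad(1\le k\le N),\qquad
 \norm{E^\eps}_{L^2}=o(\eps^N).
\end{equation}

\subsection{Convergence of the difference quotients}

\begin{proposition}\label{prop}
There are $U_k=(b_k,\theta_k)\in C_TH^{s-2k}$, $0\le k\le N$, such that
\[
 W_k^\eps=\eps^{-k}\Big(U^\eps-\sum_{j<k}\eps^jU_j\Big)
\]
is bounded for $\tn\cdot{s-2k}$ and converges to $U_k$ in $C_TH^{s-2k}$. With
$U_{-1}=0$, they satisfy
\begin{equation}\label{eq:hier}
 \partial_tU_k+\sum_{i+j=k}B(U_i,U_j)=SU_{k-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $0\le k\le N$, put $\sigma=s-2k$, and assume the result at all orders
$j<k$. By Fatou's lemma, $\tn{U_j}{s-2j}$ is bounded for these $j$. We have
\begin{equation}\label{eq:W}
 \partial_tW_k^\eps+B(U^\eps,W_k^\eps)+\sum_{j<k}B(W^\eps_{k-j},U_j)
 =\eps SW_k^\eps+SU_{k-1}+\eps^{-k}E^\eps.
\end{equation}
For $k=0$, this is \eqref{eq:UE}. To pass from one order to the next, subtract
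\eqref{eq:hier} from \eqref{eq:W}, use $W_j^\eps-U_j=\eps W_{j+1}^\eps$, and
divide by $\eps$. By Assumption~\ref{as:2}, $W_k^\eps(0)$ is bounded for
$\tn\cdot s$ and converges in $H^s$.
\smallbreak

\noindent\textbf{Boundedness.} For $k=0$, see \eqref{eq:m}. Let $k\ge1$. By
\eqref{eq:m}, \eqref{eq:E} and the induction hypothesis, the sum over $j$ and
the last two terms of \eqref{eq:W} are bounded for $\tn\cdot\sigma$ by
$C(1+\tn{W_k^\eps}\sigma)$. Let $w=\min(m\jb\xi^\sigma,R)$. Then
$\jb{SW_k^\eps,W_k^\eps}_w=0$, and Lemma~\ref{lem:tame} gives
\[
 \big|\jb{B(U^\eps,W_k^\eps),W_k^\eps}_w\big|
 \le C[U^\eps,W_k^\eps]_w\norm{W_k^\eps}_w\le C\tn{W_k^\eps}\sigma^2.
\]
Take the product of \eqref{eq:W} with $W_k^\eps$, integrate in time, and let
$R\to\infty$:
\[
 \tn{W_k^\eps(t)}\sigma^2\le C+C\int_0^t\tn{W_k^\eps}\sigma^2\,dt'.
\]
The integrand is bounded for each fixed $\eps$, by the definition of
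$W_k^\eps$. Gronwall's lemma gives a bound independent of $\eps$.
\smallbreak

\noindent\textbf{Convergence.} Let $Z=W_k^\eps-W_k^{\eps'}$, which is bounded in
$H^1$. Set $U'=U^{\eps'}$ if $k=0$, and $U'=U_0$ otherwise. Then, as
$\eps,\eps'\to0$,
\[
 \partial_tZ+B(U^\eps,Z)+B(Z,U')=o(1)\quad\text{in }C_TH^{-1}.
\]
Indeed, $\eps SW_k^\eps\to0$ in $H^{-1}$, and $\eps^{-k}E^\eps\to0$ in $L^2$ by
\eqref{eq:E}. The remaining terms occur only for $k\ge1$. They are
\[
 B(U^\eps-U^{\eps'},W_k^{\eps'})\quad\text{and}\quad
 B(W_{k-j}^\eps-W_{k-j}^{\eps'},U_j),\quad1\le j<k,
\]
and they tend to zero in $L^2$ by \eqref{eq:L2} and the induction hypothesis.
Using \eqref{eq:L2} again, we find
$\frac d{dt}\norm Z_{L^2}^2\le C\norm Z_{L^2}^2+o(1)$. Since $Z(0)\to0$, it
follows that $Z\to0$ in $C_TL^2$. Splitting the frequencies at $|\xi|=R$,
\[
 \norm Z_{H^\sigma}\le\jb R^\sigma\norm Z_{L^2}
   +\tn Z\sigma\sup_{|\xi|\ge R}\frac1{m(\xi)}.
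\]
The last term is uniformly small for large $R$. So $W_k^\eps$ is a Cauchy
sequence in $C_TH^\sigma$. We call its limit $U_k$. By \eqref{eq:L2} we can pass
to the limit in \eqref{eq:W}, which gives \eqref{eq:hier}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Proposition~\ref{prop} with $k=N$ gives the expansion of
$(a^\eps,\theta^\eps)$ in $C_TH^{s-2N}$. The pair
$\widetilde U^\eps=(a^\eps,J\theta^\eps)$ has the same expansion, since
$\theta^\eps-J\theta^\eps=O(\eps^{2N})$ in that space. Define
\[
 \varphi_0=\phi_0-\int_0^tP(U_0,U_0)\,dt',\qquad
 \varphi_k=-\sum_{i+j=k}\int_0^tP(U_i,U_j)\,dt'\quad(1\le k\le N).
\]
Let $n/\gamma<p\le\infty$ and $n/(\gamma+1)<q\le\infty$. By Lemma~\ref{lem:P},
these integrals lie in $C_TL^p$, and their gradients in $C_TL^q$. Insert the
expansion of $\widetilde U^\eps$ into \eqref{eq:phi2}. By bilinearity and the same
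lemma, $\phi^\eps-\sum_{k\le N}\eps^k\varphi_k$ is $o(\eps^N)$ in $C_TL^p$, and
its gradient is $o(\eps^N)$ in $C_TL^q$.

Take the Laplacian in the sense of distributions, and compare with the
expansion of $\theta^\eps=\Delta\phi^\eps$. This shows that
$\Delta\varphi_k=\theta_k$. Hence $\varphi_k\in C_TY^{s-2k}$, and the remainder
is $o(\eps^N)$ in $C_TY^{s-2N}$. Lemma~\ref{lem:Y} gives the assertions in
Zhidkov spaces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By the preceding proof, and by Proposition~\ref{prop} with $k=N-1$,
\begin{align*}
 \frac{\phi^\eps-\varphi_0}\eps&=\sum_{j<N}\eps^j\varphi_{j+1}+o(\eps^{N-1})
   &&\text{in }C_TY^{s-2N},\\
 a^\eps&=\sum_{j<N}\eps^jb_j+o(\eps^{N-1})&&\text{in }C_TH^{s-2N+2}.
\end{align*}
By Lemma~\ref{lem:Y}, we may expand $e^{i(\phi^\eps-\varphi_0)/\eps}$ as a
bounded operator on $H^{s-2N+2}$, and apply it to $a^\eps$. The coefficient
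$\beta_j$ involves only $b_0,\dots,b_j$, linearly, and
$\varphi_1,\dots,\varphi_{j+1}$. These phases belong to $C_TY^{s-2j-2}$, so they
act on $H^{s-2j}$.
\end{proof}

\begin{remark}\label{rem:grenier}
The truncation does not appear in \eqref{eq:hier}, which is the hierarchy
obtained by formally expanding Grenier's system. When $s>n/2+1$, one can also
recover the solution of that system. Replace $J$ by $\chi(\delta D)$, with
$0<\delta\le\eps$. Section~\ref{sec:existence} is unchanged, with constants
independent of $\delta$, and the error in \eqref{eq:UE} is
$O(\delta^{s-1-\sigma})$ for $n/2<\sigma<s-1$. Fix $\eps$, choose $m$ for the
single datum $U^\eps(0)$, and let $\delta\to0$. The convergence step of
Proposition~\ref{prop} applies with $k=0$, the term $\eps SZ$ now being
discarded by skew-symmetry. The limit in $C_TH^s$ satisfies \eqref{eq:bound},
and solves \eqref{eq:UE} with $E^\eps=0$, which is the system of \cite{CM}
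written for $(a^\eps,\Delta\phi^\eps)$. The present section then applies to it
with $J$ equal to the identity.
\end{remark}

\end{document}
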